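\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\HH}{\mathbb H}
\newcommand{\St}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}

\begin{document}

\title[Serrin for FSI without conditions on the shell]{The Ladyzhenskaya--Prodi--Serrin criterion for fluid-structure interaction without conditions on the shell}
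\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a three-dimensional viscous incompressible fluid enclosed by a visco-elastic shell with a curved reference configuration. Breit, Mensah, Schwarzacher and Su proved that a weak solution is strong if its velocity lies in a Serrin class $L^r_tL^s_x$ with $s>3$ and its displacement is bounded in $C^1$. They obtained uniqueness among weak solutions with Lipschitz displacement.

We remove both assumptions on the displacement, and we include the borderline class $L^\infty_tL^3_x$.

The proof has three parts: {\bf (i)} the displacement of every weak solution is continuous in time with values in $C^1$; {\bf (ii)} the linear problem has maximal regularity on the moving domain of every weak solution; {\bf (iii)} a rescaling argument reduces the borderline case to a Liouville theorem in a fixed flat domain.
\end{abstract}

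\maketitle

\section{Introduction}

By the work of Prodi \cite{Pr}, Serrin \cite{Se} and Ladyzhenskaya \cite{La}, a Leray--Hopf solution of the three-dimensional Navier--Stokes equations is regular and unique if
\begin{equation}\label{serrin}
v\in L^r_tL^s_x,\qquad \tfrac2r+\tfrac3s\le1,
\end{equation}
with $s>3$. The case $(r,s)=(\infty,3)$ is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS}, and to Seregin \cite{Ser} near a flat boundary.

When the fluid is enclosed by an elastic shell, the domain is itself an unknown. The energy controls the displacement $\eta$ in $W^{2,2}$ of a surface, which just fails to make the domain Lipschitz. For this reason the counterpart of \eqref{serrin} proved by Breit, Mensah, Schwarzacher and Su \cite{BMSS} carries two further hypotheses. Regularity requires $\eta\in L^\infty_tC^1$, and uniqueness holds among weak solutions with $\eta\in L^\infty_tC^{0,1}$. Uniqueness among all weak solutions is posed there as an open problem. We show that neither hypothesis is needed, and that $s=3$ is admissible.

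\subsection{Analysis of fluid-structure interactions}
Weak solutions were constructed for damped plates in \cite{CDEG}, for linear Koiter shells in \cite{LR} and for nonlinear ones in \cite{MS}. The last paper also proves $\eta\in L^2_tW^{2+\alpha,2}$ for $\alpha<\frac12$. This gives a Lipschitz boundary at almost every time, but no bound uniform in time. Related hidden regularity for a plate with fractional damping is found in \cite{CMT}.

Strong solutions exist locally in time for visco-elastic plates \cite{MRR} and shells \cite{BMSS}, and by the recent work \cite{BMSS2} also for undamped shells. In two dimensions they exist globally, up to self-intersection, by the acceleration estimates of \cite{GH,Br}. Maximal regularity for the Stokes system in a prescribed moving domain of low regularity is studied in \cite{Br2}.

For plates, Schwarzacher and Sroczinski \cite{SS} proved weak-strong uniqueness without a Lipschitz assumption, using the flat geometry. Blow-up criteria and weak-strong uniqueness for compressible fluids and shells are given in \cite{NM}. For incompressible fluids and shells, the closest result we know is that of \cite{BMSS}.

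\subsection{The fluid-structure interaction problem}
We work in the setting of \cite{BMSS}. Let $I=(0,T)$ and $\omega=\R^2/\mathbb Z^2$. The reference domain $\Omega\subset\R^3$ is bounded, $\varphi:\omega\to\partial\Omega$ is a smooth diffeomorphism, and $n(y)$ is the outer unit normal at $\varphi(y)$. The boundary of the deformed domain $\Omega_\eta$ is parametrised by $\varphi_\eta=\varphi+\eta n$, and $N_\eta=\pm\partial_1\varphi_\eta\times\partial_2\varphi_\eta$ points outwards. The system reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt^2\eta-\Delta\pt\eta+\Delta^2\eta=g-n\cdot(\tau\circ\varphi_\eta)N_\eta&&\text{in }I\times\omega,\\
&\pt v+v\cdot\nabla v=\Div\tau+f,\qquad \Div v=0&&\text{in }I\times\Omega_\eta,\\
&v\circ\varphi_\eta=\pt\eta\,n&&\text{in }I\times\omega,
\end{aligned}\right.
\end{equation}
with $(\eta,\pt\eta,v)(0)=(\eta_0,\eta_*,v_0)$. Here
\[
\tau=\St(\nabla v)-\pi\mathbb I,\qquad \St(\nabla v)=\nabla v+\nu(\nabla v)^\top,\qquad \nu\in\{0,1\}.
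\]
Newton's law is $\nu=1$, while the weak formulation in \cite{BMSS} is written with $\nu=0$. Our proofs cover both. We always assume
\begin{equation}\label{data0}
f\in L^2(I;L^2_{\rm loc}(\R^3)),\quad g\in L^2(I\times\omega),\quad \eta_0\in W^{2,2}(\omega),\quad \eta_*\in L^2(\omega),\quad v_0\in L^2(\Omega_{\eta_0}).
\end{equation}
We call the data \emph{regular} if, as in \cite{BMSS}, also
\begin{equation}\label{data1}
\eta_0\in W^{3,2}(\omega),\quad \eta_*\in W^{1,2}(\omega),\quad v_0\in W^{1,2}(\Omega_{\eta_0}),\quad \Div v_0=0,\quad v_0\circ\varphi_{\eta_0}=\eta_*n.
\end{equation}

\subsection{Main result}
Weak solutions satisfy the energy inequality, and their boundary stays in a tubular neighbourhood of $\partial\Omega$. For strong solutions, each term of \eqref{sys} is square integrable. The precise notions are in Definitions \ref{def:weak} and \ref{def:strong}, and the full statement is Theorem \ref{thm:main}.

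\begin{theorem}\label{thm:intro}
Let $(v,\eta)$ be a weak solution of \eqref{sys} with regular data. Then $\eta\in C(\overline I;C^1(\omega))$. If
\[
v\in L^r(I;L^s(\Omega_\eta)),\qquad \tfrac2r+\tfrac3s\le1,\qquad 3\le s\le\infty,
\]
then $(v,\eta)$ is a strong solution on $I$. If in addition $f\in L^2(I;W^{1,2}_{\rm loc}(\R^3))$, it is the only weak solution with these data.
\end{theorem}

\begin{remark}
The condition on $\nabla f$ serves only to compare the values of $f$ on two different domains. The same need arises in \cite[Theorem 5.1]{BMSS}, whose stability estimate contains the difference between $f$ and its pull-back. We do not claim uniqueness for forces that are merely square integrable. Even for those, the first assertion shows that the uniqueness class of \cite{BMSS} consists of all weak solutions.
\end{remark}

Let us describe the proof. We regard the shell equation as a parabolic system driven by the fluid. At the level of the energy, every part of the fluid force is subcritical for a $C^1$ bound except the convective term, which is critical. This term is quadratic, however, and a Hardy inequality valid below any $W^{2,2}$ graph places it in $L^1_tB^0_{2,1}$. This gives $\eta\in C_tB^2_{2,1}\subset C_tC^1$.

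We then freeze the geometry of the weak solution and solve the equations on it. The weak solution and this auxiliary strong solution live on the same domain, so Serrin's argument identifies them. Thus every weak solution with regular data is strong for a short time, and weak-strong uniqueness reduces to comparing two strong solutions.

For $s=3$ we rescale at a length determined by a maximal function in time of the second-order norms. This gives compactness without any partial regularity theory for \eqref{sys}. In the limit the shell is flat and at rest.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the definitions and the Hardy inequality. The regularity of the shell is proved in Section \ref{sec:shell}, and the acceleration estimate in Section \ref{sec:acc}. Section \ref{sec:ws} treats local strong solutions and uniqueness, and Section \ref{sec:end} the borderline case. Section \ref{sec:main} completes the proof.

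\section{Preliminaries}\label{sec:pre}

\subsection{Conventions and function spaces}
The physical constants have been set to one; only their positivity matters. We write $\|\cdot\|_p$ for spatial $L^p$ norms, $H^\alpha=W^{\alpha,2}$, and $\langle\cdot,\cdot\rangle$ for duality pairings. Constants in $\lesssim$ may depend on $T$, on the data and on the weak solution under consideration.

On $\omega$ we expand $\zeta=\sum_{k\in2\pi\mathbb Z^2}\hat\zeta_ke^{ik\cdot y}$. Let $\Pi_0$ be the mean and, for $j\ge1$, let $\Pi_j$ project onto $2^j\le|k|<2^{j+1}$. Put
\[
\|\zeta\|_{B^\alpha_{2,1}}=\sum_j2^{j\alpha}\|\Pi_j\zeta\|_2,\qquad \|\zeta\|_{B^0_{2,\infty}}=\sup_j\|\Pi_j\zeta\|_2 .
\]
Then $B^0_{2,1}=(H^{-1},H^1)_{1/2,1}$ and
\begin{equation}\label{wiener}
\|\zeta\|_{C^1}\lesssim\sum_k(1+|k|)|\hat\zeta_k|\lesssim\|\zeta\|_{B^2_{2,1}}\lesssim\|\zeta\|_{H^1}^{1/2}\|\zeta\|_{H^3}^{1/2}.
\end{equation}
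The shell operator enters through the matrix
\begin{equation}\label{matrix}
\mathsf A=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\qquad |e^{t\mathsf A}|\lesssim e^{-t/2}\quad(t\ge0).
\end{equation}
If $\pt^2\theta-\Delta\pt\theta+\Delta^2\theta=G$, then $Y_k=(|k|^2\hat\theta_k,\pt\hat\theta_k)$ solves $Y_k'=|k|^2\mathsf AY_k+(0,\hat G_k)$. Hence
\begin{equation}\label{shellmax}
\sup_{[t_0,t]}|k|^2|Y_k|^2+\int_{t_0}^t|k|^4|Y_k|^2\lesssim|k|^2|Y_k(t_0)|^2+\int_{t_0}^t|\hat G_k|^2 .
\end{equation}

\subsection{Variable domains}
Let $L>0$ be such that $X(y,\sigma)=\varphi(y)+\sigma n(y)$ is a diffeomorphism from $\omega\times(-L,L)$ onto a neighbourhood $S_L$ of $\partial\Omega$. For continuous $\eta$ with $|\eta|<L$ set
\[
\Omega_\eta=(\Omega\setminus S_L)\cup X(\{-L<\sigma<\eta(y)\}).
\]
Let $J=|\det\nabla X|$ and $J_\eta(y)=J(y,\eta(y))$. Then $n\cdot N_\eta=J_\eta$. For a field $W$ on $\omega\times(-L,L)$ define its Piola transform $\mathcal PW$ by
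\[
(\mathcal PW)\circ X=J^{-1}(\nabla X)W .
\]
It is solenoidal if $W$ is, and $\mathcal P(0,\xi)\circ X=\xi n/J$.

Let $\eta\in H^2(\omega)$, so that $\nabla\eta\in L^p$ for all $p<\infty$. For $u\in H^1(\Omega_\eta)$, the function $u(X(y,\eta(y)-z))$ is of class $W^{1,p}$ near $z=0$ for all $p<2$. Its trace at $z=0$ defines $u\circ\varphi_\eta$. In these coordinates one sees that $H^1$ functions on the two sides of $\partial\Omega_\eta$ with equal traces combine to a $W^{1,1}$ function, and hence to an $H^1$ function. The same holds in space-time if $\eta\in W^{1,4}(I\times\omega)$.

\subsection{The concept of solutions}
We write $w=\pt\eta$. In a bracket $[\,\cdot\,]_0^t$, the values of $(\eta,w,v)$ at time $0$ are the initial data.

\begin{definition}\label{def:weak}
A pair $(v,\eta)$ is a \emph{weak solution} if the following hold.
\begin{enumerate}
\item[(a)] $\eta\in L^\infty_tH^2$, $w\in L^\infty_tL^2\cap L^2_tH^1$, $\|\eta\|_{L^\infty(I\times\omega)}<L$ and $\eta(0)=\eta_0$.
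\item[(b)] $v\in L^\infty_tL^2(\Omega_\eta)\cap L^2_tH^1(\Omega_\eta)$, $\Div v=0$ and $v\circ\varphi_\eta=wn$.
\item[(c)] Let $\Phi\in C^\infty(\overline I\times\R^3)$ be solenoidal near the closure of $I\times\Omega_\eta$, with $\Phi\circ\varphi_\eta=\phi n$ for a scalar $\phi$. Then for a.e.\ $t$
\begin{equation}\label{weak}
\begin{aligned}
\Big[\int_{\Omega_\eta}v\cdot\Phi+\int_\omega w\phi\Big]_0^t
&=\int_0^t\!\!\int_{\Omega_\eta}\Big(v\cdot\pt\Phi+\big(v\otimes v-\St(\nabla v)\big):\nabla\Phi+f\cdot\Phi\Big)\\
&\quad+\int_0^t\!\!\int_\omega\big(w\pt\phi-\nabla w\cdot\nabla\phi-\Delta\eta\Delta\phi+g\phi\big).
\end{aligned}
\end{equation}
\item[(d)] For a.e.\ $t$
\[
\tfrac12\Big[\|v\|_2^2+\|w\|_2^2+\|\Delta\eta\|_2^2\Big]_0^t+\int_0^t\Big(\int_{\Omega_\eta}\St(\nabla v):\nabla v+\|\nabla w\|_2^2\Big)\le\int_0^t\Big(\int_{\Omega_\eta}f\cdot v+\int_\omega gw\Big).
\]
\end{enumerate}
\end{definition}

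This is the notion of \cite{BMSS}, with two conventions. Smoothness is required of $\Phi$ only, since $\phi$ inherits the limited regularity of $\eta$; compare \cite{LR}. Also, we do not prescribe the mean of $\eta$, since incompressibility already imposes $\int_\omega J_\eta w=0$.

\begin{definition}\label{def:strong}
A weak solution is \emph{strong} on $(0,t)$ if, on this interval,
\[
\eta\in W^{2,2}_tL^2\cap W^{1,2}_tH^2\cap L^2_tH^4,\qquad \pt v,\ \nabla^2v\in L^2_tL^2,
\]
and \eqref{sys} holds almost everywhere for some $\pi\in L^2_tH^1$.
\end{definition}

Given a weak solution, fix $\ell>0$ with $\|\eta\|_{L^\infty}+3\ell<L$. Fix a smooth $\beta_0$ with $\beta_0(\sigma)=0$ for $\sigma\le-L+\ell$ and $\beta_0(\sigma)=1$ for $\sigma\ge-L+2\ell$. On $\omega\times\R$ define
\[
v^\circ=\beta_0(\sigma)(v\circ X-wn)\quad\text{for }-L<\sigma<\eta,\qquad v^\circ=0\quad\text{elsewhere}.
\]
The coupling condition gives
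\begin{equation}\label{vcirc}
\|v^\circ\|_2\lesssim1,\qquad \|v^\circ\|_{H^1(\omega\times\R)}\lesssim D(t):=\|v\|_{H^1}+\|w\|_{H^1},\qquad D\in L^2(I).
\end{equation}
Ladyzhenskaya's inequality $\|\zeta\|_4^2\lesssim\|\zeta\|_2\|\zeta\|_{H^1}$ on $\omega$ shows that $w\in L^4(I\times\omega)$. Together with \eqref{vcirc} this gives $v\in L^{8/3}_tL^4$.

Let $\Z=W^{1,2}(I;L^2(\omega))\cap L^2(I;H^2(\omega))$. Multiplication by $J_\eta^{\pm1}$ is bounded on $\Z$, because $J_\eta^{\pm1}\in L^\infty_tH^2\cap W^{1,\infty}_tL^2$.

\begin{lemma}\label{lem:test}
Identity \eqref{weak} holds for all $\phi\in\Z$ and all solenoidal $\Phi\in L^4_tH^1(\Omega_\eta)$ with $\pt\Phi\in L^2_tL^2$ and $\Phi\circ\varphi_\eta=\phi n$.
\end{lemma}

\begin{proof}
Put $\xi=J_\eta\phi\in\Z$ and extend $\Phi$ by $\mathcal P(0,\xi)$ to the fixed domain $\Omega'=\Omega_{L-\ell}$. The extension is solenoidal and lies in $L^4_tH^1(\Omega')\cap W^{1,2}_tL^2(\Omega')$. Its flux through $\partial\Omega'$ is $\int_\omega\xi$, so $\xi$ is mean-free. Since $v\otimes v\in L^{4/3}_tL^2$, it suffices to approximate $\Phi$ in this space and $\phi$ in $\Z$.

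Let $\mathcal R\xi=\mathcal P(-\beta_0'\nabla\Delta^{-1}\xi,\beta_0\xi)$, which is solenoidal. If smooth mean-free $\xi_m$ tend to $\xi$ in $\Z$, then the admissible pairs $(\xi_m/J_\eta,\mathcal R\xi_m)$ tend to $(\phi,\mathcal R\xi)$. The remainder $\Phi-\mathcal R\xi$ vanishes outside $\Omega_\eta$. Move it inwards by the Piola transform of $(y,\sigma)\mapsto(y,\sigma-\eps\beta_0(\sigma))$, reflect it at $t=0$ and $t=T$, and mollify. As $\eta$ is uniformly continuous, this yields smooth solenoidal approximations which vanish near the moving boundary.
\end{proof}

\subsection{A Hardy inequality in non-Lipschitz domains}

\begin{lemma}\label{lem:hardy}
Let $\eta\in H^2(\omega)$ and $z=\eta(y)-\sigma$. If $u\in H^1(\omega\times\R)$ vanishes for $z<0$, then
\[
\int_{\{z>0\}}|u|^2\Big(\frac{1+|\nabla\eta|^2}{z^2}+\frac{|\nabla^2\eta|}{z}\Big)\,dy\,d\sigma\le C\big(1+\|\nabla^2\eta\|_2\big)\|u\|_{H^1}^2
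\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
By translation, cut-off, mollification and Fatou's lemma we may take a scalar $u\in C_c^\infty(\{z>0\})$. Let $\tilde u(y,\lambda)$ be its Fourier transform in $\sigma$. Since $u(y,\sigma')=0$ for $\sigma'>\eta(y)$,
\[
G(y):=\int_{\sigma<\eta}\frac{u^2}{z}\,d\sigma=\int_{\sigma<\eta}\int_{\sigma'>\eta}\frac{|u(y,\sigma)-u(y,\sigma')|^2}{|\sigma-\sigma'|^2}\,d\sigma'd\sigma\le C\int_\R|\lambda||\tilde u(y,\lambda)|^2d\lambda .
\]
The inequalities of Minkowski and Ladyzhenskaya give
\[
\|G\|_{L^2(\omega)}\le C\int_\R|\lambda|\,\|\tilde u(\cdot,\lambda)\|_{L^2(\omega)}\|\tilde u(\cdot,\lambda)\|_{H^1(\omega)}\,d\lambda\le C\|u\|_{H^1}^2 .
\]
Hence $\int u^2|\nabla^2\eta|/z\le C\|\nabla^2\eta\|_2\|u\|_{H^1}^2$. Next, $|\nabla z|^2=1+|\nabla\eta|^2$ and $\Delta z=\Delta\eta$. Integrating by parts,
\[
\int\frac{u^2|\nabla z|^2}{z^2}=\int\frac{2u\nabla u\cdot\nabla z+u^2\Delta\eta}{z}\le\frac12\int\frac{u^2|\nabla z|^2}{z^2}+2\|\nabla u\|_2^2+\int\frac{u^2|\Delta\eta|}{z}.
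\]
The last term has just been estimated.
\end{proof}

\section{Regularity of the shell}\label{sec:shell}

The result of this section uses neither \eqref{serrin} nor the energy inequality.

\begin{theorem}\label{thm:shell}
Let $(v,\eta)$ satisfy {\rm(a)--(c)} of Definition \ref{def:weak}, with data \eqref{data0}. Then $\eta\in C((0,T];B^2_{2,1})$. If $\eta_0\in B^2_{2,1}$ and $\eta_*\in B^0_{2,1}$, in particular if the data are regular, then
\[
\eta\in C([0,T];B^2_{2,1})\subset C([0,T];C^1(\omega)).
\]
\end{theorem}

\subsection{A smoothing solenoidal extension}
The extensions in \cite{CDEG,LR,MS} continue the boundary flux along normal lines. We do the same, but cut off each frequency $k$ at a depth of order $1/|k|$. This gains half a derivative.

Fix $\chi\in C_c^\infty(-\ell,\ell)$ with $\chi=1$ near $0$. For a mean-free trigonometric polynomial $\xi$ and $z\ge0$ let $\Xi=(b,a)$, where
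\[
a(y,z)=\sum_{k\ne0}\chi(|k|z)\hat\xi_ke^{ik\cdot y},\qquad b(y,z)=-\sum_{k\ne0}\frac{ik}{|k|}\chi'(|k|z)\hat\xi_ke^{ik\cdot y}.
\]
Then $\Div_yb=\partial_za$ and $\Xi(\cdot,0)=(0,\xi)$. The $k$-th mode vanishes for $|k|z\ge\ell$. Plancherel's theorem, and the Cauchy--Schwarz inequality on dyadic blocks, give respectively
\begin{align}
\|\Xi\|_{L^2_zH^{\alpha+1/2}_y}+\|\nabla\Xi\|_{L^2_zH^{\alpha-1/2}_y}&\lesssim\|\xi\|_{H^\alpha}\qquad(\alpha\in\R),\label{Xi1}\\
z|\Xi|+z^2|\nabla\Xi|&\lesssim\|\xi\|_{B^0_{2,\infty}}.\label{Xi2}
\end{align}
Define
\[
\E\xi=\mathcal PW,\qquad W(y,\sigma)=(b,\ a+b\cdot\nabla\eta)\big|_{z=\eta(t,y)-\sigma}.
\]
We have $\Div W=\Div_yb+\partial_zb\cdot\nabla\eta-\partial_za-\partial_zb\cdot\nabla\eta=0$. So $\E\xi$ is solenoidal, it is supported in the collar $0\le z<\ell$, and $(\E\xi)\circ\varphi_\eta=(\xi/J_\eta)n$. For time-dependent $\xi$ write $\pt(\E\xi)=\E\pt\xi+\dot\E\xi$. With $\Lambda=1+|\nabla\eta|$, the chain rule gives
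\begin{equation}\label{pointwise}
|\E\xi|\lesssim\Lambda|\Xi|,\qquad |\nabla\E\xi|\lesssim\Lambda^2|\nabla\Xi|+(\Lambda+|\nabla^2\eta|)|\Xi|,\qquad |\dot\E\xi|\lesssim\Lambda|w||\nabla\Xi|+|\nabla w||\Xi| .
\end{equation}

\subsection{The force exerted by the fluid}
For $\phi\in\Z$ with $\phi(T)=0$ put
\[
\mathcal S(\phi)=\int_I\!\int_\omega\big(w\pt\phi-\nabla w\cdot\nabla\phi-\Delta\eta\Delta\phi+g\phi\big)+\int_\omega\eta_*\phi(0).
\]

\begin{lemma}\label{lem:force}
There are $M\in L^2_tH^{5/4}$, $M_0\in H^{1/4}$, $F_1\in L^2_tH^{-3/4}$ and $F_2\in L^1_tB^0_{2,1}$ such that
\begin{equation}\label{force}
\mathcal S(\xi/J_\eta)+\int_I\big(\langle M,\pt\xi\rangle+\langle F_1+F_2,\xi\rangle\big)+\langle M_0,\xi(0)\rangle=0
\end{equation}
for all mean-free $\xi\in\Z$ with $\xi(T)=0$.
\end{lemma}

\begin{proof}
We regard functions on the collar as functions of $(y,z)\in\omega\times(0,\ell)$. The Jacobian is $J$, so Lebesgue norms change only by constants. On the collar $v=v^\circ+wn$. Define mean-free functionals by
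\begin{gather*}
\langle M,\xi\rangle=\int_{\Omega_\eta}v\cdot\E\xi,\qquad \langle F_2,\xi\rangle=\int_{\Omega_\eta}v^\circ\otimes v^\circ:\nabla\E\xi,\\
\langle F_1,\xi\rangle=\int_{\Omega_\eta}\Big(\big(v\otimes v-v^\circ\otimes v^\circ-\St(\nabla v)\big):\nabla\E\xi+v\cdot\dot\E\xi+f\cdot\E\xi\Big).
\end{gather*}
Define $M_0$ like $M$, using $(v_0,\eta_0)$. If $\xi$ is a mean-free trigonometric polynomial with coefficients in $C_c^\infty([0,T))$, then Lemma \ref{lem:test} applies to $(\xi/J_\eta,\E\xi)$ and gives \eqref{force}. The general case follows by density from the bounds below. Recall that $\Lambda\in L^\infty_tL^p$ for all $p<\infty$.

\emph{The term $F_2$.} By \eqref{Xi2} and \eqref{pointwise},
\[
|\nabla\E\xi|\lesssim\Big(\frac{\Lambda^2}{z^2}+\frac{|\nabla^2\eta|}{z}\Big)\|\xi\|_{B^0_{2,\infty}}.
\]
Lemma \ref{lem:hardy} and \eqref{vcirc} yield $|\langle F_2,\xi\rangle|\lesssim D^2\|\xi\|_{B^0_{2,\infty}}$. Take for $\xi$ a finite sum of the normalised nonzero blocks $\Pi_jF_2/\|\Pi_jF_2\|_2$. This gives $\|F_2\|_{B^0_{2,1}}\lesssim D^2\in L^1(I)$.

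\emph{The term $F_1$.} Use \eqref{Xi1} with $\alpha=\frac34$, the embeddings $H^{5/4}(\omega)\subset L^\infty$ and $H^{1/4}(\omega)\subset L^{8/3}$, and $\Lambda^2\in L^8$. They give
\[
\|\Xi\|_{L^2_zL^\infty_y}+\|\Lambda^2\nabla\Xi\|_2+\|\E\xi\|_{H^1}\lesssim\|\xi\|_{H^{3/4}}.
\]
Ladyzhenskaya's inequality on each slice $\sigma={\rm const}$ gives
\[
\|wv^\circ\|_2^2+\|w^2\|_2^2\lesssim\|w\|_2\|w\|_{H^1}\big(\|v^\circ\|_2\|v^\circ\|_{H^1}+\|w\|_2\|w\|_{H^1}\big)\lesssim D^2 .
\]
Thus $v\otimes v-v^\circ\otimes v^\circ$ and $wv$ have $L^2$ norm $\lesssim D$ on the collar. Finally,
\[
\int|v||\nabla w||\Xi|\lesssim\|v\|_2\|\nabla w\|_2\|\Xi\|_{L^2_zL^\infty_y}.
\]
Altogether $\|F_1\|_{H^{-3/4}}\lesssim D+\|f\|_{L^2(\Omega_\eta)}\in L^2(I)$.

\emph{The terms $M$ and $M_0$.} Let $(\tilde v',\tilde v_3)=(\nabla X)^\top v$ and $h=(\tilde v'+\tilde v_3\nabla\eta,\ \tilde v_3)$. Then $\langle M,\xi\rangle=\int h\cdot\Xi\,dy\,dz$. Write $\nabla_y$ for derivatives at fixed $z$ and $\nabla v$ for the Eulerian gradient. We have $|\nabla_yv|\lesssim\Lambda|\nabla v|$, so the norm of $v$ in $L^2_zW^{1,8/5}_y\subset L^2_zL^8_y$ is $\lesssim D$. Moreover
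\[
|h|\lesssim\Lambda|v|,\qquad |\nabla_yh|\lesssim\Lambda^2(|v|+|\nabla v|)+|\nabla^2\eta||v| .
\]
By H\"older's inequality, the norm of $h$ in $L^2_zW^{1,8/5}_y\subset L^2_zH^{3/4}_y$ is $\lesssim D$. Now \eqref{Xi1} with $\alpha=-\frac54$ gives $\|M\|_{H^{5/4}}\lesssim D$. For the initial data we have $h\in L^2_zL^{8/5}_y\subset L^2_zH^{-1/4}_y$, and $\alpha=-\frac14$ gives $M_0\in H^{1/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shell}}
We first remove the constraint on the test function. Let
\[
\mu=J_\eta\Big/\int_\omega J_\eta,\qquad K\phi=J_\eta(\phi-\langle\mu,\phi\rangle).
\]
The operator $K(t)$ is symmetric and has mean-free values. Since $J_\eta\in L^\infty_tH^2$, it is bounded on $H^\alpha$ for $|\alpha|\le2$, and hence on $B^0_{2,1}$, uniformly in $t$. Since $w\in L^\infty_tL^2$, its time derivative $\dot K$ is uniformly bounded from $L^\infty$ to $L^2$.

Let $\phi\in\Z$ with $\phi(T)=0$ and put $\lambda=\langle\mu,\phi\rangle$. With bars denoting means over $\omega$,
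\[
\mathcal S(\phi-\lambda)=\mathcal S(\phi)-\int_I(\bar w\lambda'+\bar g\lambda)-\bar\eta_*\lambda(0).
\]
Therefore \eqref{force} with $\xi=K\phi$ becomes
\begin{equation}\label{free}
\mathcal S(\phi)+\int_I\big(\langle m,\pt\phi\rangle+\langle G_1+G_2,\phi\rangle\big)+\langle m_0,\phi(0)\rangle=0,
\end{equation}
where
\begin{align*}
m&=KM-\bar w\mu\in L^2_tH^{5/4},& G_1&=KF_1+\dot KM-\bar w\pt\mu-\bar g\mu\in L^2_tH^{-3/4},\\
m_0&=K(0)M_0-\bar\eta_*\mu(0)\in H^{1/4},& G_2&=KF_2\in L^1_tB^0_{2,1}.
\end{align*}
Set $Y=(-\Delta\eta,\ w+m)$ and $Y^0=(-\Delta\eta_0,\ \eta_*+m_0)$. By \eqref{free} and $\pt\eta=w$, the Fourier coefficients of $Y$ are absolutely continuous and solve
\[
\hat Y_k'=|k|^2\mathsf A\hat Y_k+\hat R_k+(0,\widehat{(G_2)}_k),\qquad \hat Y_k(0)=\hat Y^0_k,
\]
with $R=(\Delta m,\ g+G_1-\Delta m)\in L^2_tH^{-3/4}$. For $j\ge1$ and $t_0\ge0$, Duhamel's formula and \eqref{matrix} give
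\[
\sup_{[t_0,T]}\|\Pi_jY\|_2\lesssim e^{-4^jt_0/2}\|\Pi_jY^0\|_2+2^{-j/4}\|R\|_{L^2_tH^{-3/4}}+\int_I\|\Pi_jG_2\|_2 .
\]
The right-hand side is summable in $j$ if $t_0>0$. It is also summable for $t_0=0$ if $(\eta_0,\eta_*)\in B^2_{2,1}\times B^0_{2,1}$. In either case $\sum_j\Pi_j\eta$ converges in $C([t_0,T];B^2_{2,1})$. \qed

\section{The acceleration estimate}\label{sec:acc}

We prove a linear version of the acceleration estimate of \cite{GH,Br,BMSS}. Its constant depends only on quantities which are now under control for every weak solution with regular data.

\subsection{Transformation to the reference domain}
Fix a compact convex set $\K\subset B^2_{2,1}$ with $0\in\K$ and $L_\K:=\sup_{\zeta\in\K}\|\zeta\|_\infty<L$. Choose a smooth $\beta$ on $[-L,0]$, vanishing near $-L$, with $\beta(0)=1$ and $L_\K\|\beta'\|_\infty<1$. Put
\[
E\zeta(y,\sigma)=\beta(\sigma)\sum_{|k|\le k_0}\hat\zeta_ke^{ik\cdot y}+\sum_{|k|>k_0}\chi(|k|\sigma)\hat\zeta_ke^{ik\cdot y}.
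\]
By \eqref{wiener} and compactness, $\sum_{|k|>k_0}|k||\hat\zeta_k|\to0$ uniformly on $\K$ as $k_0\to\infty$. So we can fix $k_0$ with $\sup_\K\|\partial_\sigma E\zeta\|_\infty<1$. Define $\bE\zeta$ on $\Omega$ by $(\bE\zeta)\circ X=(E\zeta)n$, and by zero outside $S_L$. Plancherel's theorem, interpolation and \eqref{wiener} show that
\[
\bE:H^\alpha(\omega)\to H^{\alpha+1/2}(\Omega)\quad(\alpha\ge0),\qquad \bE:B^2_{2,1}\to C^1(\overline\Omega)\cap W^{2,3}(\Omega)
\]
are bounded.

For $\zeta\in\K$, the map $\Psi_\zeta={\rm id}+\bE\zeta$ acts as $(y,\sigma)\mapsto(y,\sigma+E\zeta)$. It is therefore a $C^1$ diffeomorphism of $\overline\Omega$ onto $\overline{\Omega_\zeta}$. Composition with $\Psi_\zeta^{\pm1}$ preserves $L^p$, $W^{1,p}$ and $H^2$, uniformly on $\K$. In particular, the Sobolev and Gagliardo--Nirenberg inequalities hold uniformly on the domains $\Omega_\zeta$. Set
\[
\gamma_\zeta=\det\nabla\Psi_\zeta,\quad \bB_\zeta=\operatorname{cof}\nabla\Psi_\zeta,\quad \nabla_\zeta u=\nabla u(\nabla\Psi_\zeta)^{-1},\quad \tau_\zeta(u,q)=\St(\nabla_\zeta u)-q\mathbb I,
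\]
and let $\Div_\zeta\tau=\gamma_\zeta^{-1}\Div(\tau\bB_\zeta)$ be the transformed divergence. All these coefficients are Lipschitz functions of $\zeta\in\K$ with values in $C(\overline\Omega)\cap W^{1,3}(\Omega)$, which is an algebra of multipliers of $H^1(\Omega)$.

The second estimate below is a variant of the steady Stokes estimate in \cite{Br}.

\begin{lemma}\label{lem:stokes}
Uniformly in $\zeta\in\K$ we have $\|u\|_{H^1}^2\lesssim\|u\|_2^2+\int_\Omega\St(\nabla_\zeta u):\nabla_\zeta u$ for $u\in H^1(\Omega)$. If $u\in H^2\cap H^1_0(\Omega)$ and $q\in H^1(\Omega)$ is mean-free, then
\[
\|u\|_{H^2}+\|q\|_{H^1}\lesssim\|\Div_\zeta\tau_\zeta(u,q)\|_2+\|\bB_\zeta:\nabla u\|_{H^1}+\|u\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Both inequalities are stable under small perturbations of $\zeta$ in $B^2_{2,1}$. By compactness it suffices to treat a fixed $\zeta$, and we work on $\Omega_\zeta$. The first inequality is then Korn's.

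For the second, compose $\Psi_\zeta$ with a smooth boundary chart and a linear map. Near any boundary point this gives a chart $\Theta\in C^1\cap W^{2,3}$ of $\Omega_\zeta$, defined on a half-ball, with $\nabla\Theta(0)=\mathbb I$. On a small enough half-ball, $\|\nabla\Theta-\mathbb I\|_\infty+\|\nabla^2\Theta\|_3\le\delta$. For pairs of bounded support in a half-space, with $u=0$ on the boundary, one has \cite[Section IV.3]{Ga}
\[
\|\nabla^2u\|_2+\|\nabla q\|_2\le C\big(\|\Delta u-\nabla q\|_2+\|\nabla\Div u\|_2\big).
\]
The change of variables $\Theta$ produces errors bounded by $C\delta(\|\nabla^2u\|_2+\|\nabla u\|_6+\|\nabla q\|_2)$, which are absorbed. A partition of unity gives the claim with an additional term $\|q\|_2$ on the right. By Ne\v cas' inequality on the Lipschitz domain $\Omega_\zeta$, this term is bounded by $\|\Div_\zeta\tau_\zeta\|_2+\|u\|_{H^1}$.
\end{proof}

\subsection{The linear problem}
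Let $I'=(t_0,t_1)\subset I$. We call $\eta$ an \emph{admissible geometry} if $\eta\in C(\overline{I'};\K)$ and $\|\pt\eta\|_{L^4_tH^{1/2}}\le\Gamma$. In this subsection constants depend only on the reference geometry, $\K$, $\Gamma$ and $T$.

Let $\XX=\XX(I')$ be the space of triples $U=(u,q,\theta)$ with $u\circ\varphi=\pt\theta\,n$ and
\[
u\in W^{1,2}_tL^2(\Omega)\cap L^2_tH^2(\Omega),\quad q\in L^2_tH^1(\Omega),\quad \theta\in W^{2,2}_tL^2\cap W^{1,2}_tH^2\cap L^2_tH^4 .
\]
Then $(u,\theta,\pt\theta)$ is continuous in $H^1\times H^3\times H^1$. We denote its norm at time $t$ by $[U(t)]$ and include $\sup_t[U(t)]$ in the norm of $\XX$. In particular $\|\nabla u\|_{L^4_tL^3}\lesssim\|U\|_\XX$. Let
\[
\YY=L^2(I'\times\Omega)\times\big(L^2_tH^1(\Omega)\cap W^{1,2}_t(H^1(\Omega))'\big)\times L^2(I'\times\omega).
\]
With $\ba=\bE\pt\eta\in L^4_tH^1$ and $\tau_\eta=\tau_\eta(u,q)$, define
\[
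\mathcal L_\eta U=\Big(\pt u-(\nabla_\eta u)\ba-\Div_\eta\tau_\eta,\quad \bB_\eta:\nabla u,\quad \pt^2\theta-\Delta\pt\theta+\Delta^2\theta+n\cdot(\tau_\eta\circ\varphi)N_\eta\Big).
\]
The rows of $\bB_\eta$ are solenoidal, so for $\psi\in H^1(\Omega)$
\begin{equation}\label{dtdiv}
\langle\pt(\bB_\eta:\nabla u),\psi\rangle=\int_\Omega\psi\,\pt\bB_\eta:\nabla u-\int_\Omega\pt u\cdot\bB_\eta\nabla\psi+\int_\omega J_\eta\,\pt^2\theta\,\psi\circ\varphi .
\end{equation}
This is an integration by parts if $U$ is smooth in time, and follows in general by mollifying $U$ in time. Note that $|\pt\bB_\eta|\lesssim|\nabla\ba|$, so $\pt\bB_\eta:\nabla u\in L^2_tL^{6/5}$. It follows that $\mathcal L_\eta:\XX\to\YY$ is bounded. For two admissible geometries, the Lipschitz dependence of the coefficients gives in the same way
\begin{equation}\label{lip}
\|(\mathcal L_\eta-\mathcal L_{\eta'})U\|_\YY\lesssim|\eta-\eta'|_*\|U\|_\XX,\qquad |\zeta|_*:=\|\zeta\|_{L^\infty_tB^2_{2,1}}+\|\pt\zeta\|_{L^4_tH^{1/2}} .
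\end{equation}

\begin{theorem}\label{thm:lin}
Let $\eta$ be an admissible geometry. Then
\begin{equation}\label{maxreg}
\|U\|_\XX\lesssim[U(t_0)]+\|\mathcal L_\eta U\|_\YY\qquad\text{for all }U\in\XX .
\end{equation}
Let $h_1,h_3\in L^2_tL^2$, and let $(u_0,\theta_0,\theta_1)\in H^1\times H^3\times H^1$ satisfy $u_0\circ\varphi=\theta_1n$ and $\bB_{\eta(t_0)}:\nabla u_0=0$. Then there is exactly one $U\in\XX$ with these initial values and $\mathcal L_\eta U=(h_1,0,h_3)$.
\end{theorem}

\begin{proof}
For the estimate, write $\mathcal L_\eta U=(h_1,h_2,h_3)$ and set
\begin{align*}
\mathsf d&=\|u\|_{H^2}+\|q\|_{H^1}+\|\pt u\|_2+\|\pt^2\theta\|_2,& \mathsf e&=\|\pt\theta\|_{H^2}+\|\theta\|_{H^4},\\
\mathsf h&=\|h_1\|_2+\|h_2\|_{H^1}+\|\pt h_2\|_{(H^1)'}+\|h_3\|_2,& \mathsf r&=\|\ba\|_{H^1}\|\nabla u\|_3 .
\end{align*}

\textbf{Step 1: Testing with the acceleration.} Multiply the first equation by $\gamma_\eta\pt u$ and the third by $\pt^2\theta$. Let $Q=\frac12\int_\Omega\gamma_\eta\St(\nabla_\eta u):\nabla_\eta u$. The viscous terms give
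\[
-\int_\Omega\gamma_\eta\Div_\eta\St(\nabla_\eta u)\cdot\pt u+\int_\omega n\cdot(\St(\nabla_\eta u)\circ\varphi)N_\eta\,\pt^2\theta=Q'+O\Big(\int_\Omega|\nabla\ba||\nabla u|^2\Big).
\]
The error comes from the time derivative of the coefficients and is $O(\mathsf r\mathsf d)$. Like \eqref{dtdiv}, this identity is justified by mollification in time. By \eqref{dtdiv} with $\psi=q$, the pressure terms give
\[
\int_\Omega\pt u\cdot\bB_\eta\nabla q-\int_\omega J_\eta\,\pt^2\theta\,q\circ\varphi=\int_\Omega q\,\pt\bB_\eta:\nabla u-\langle\pt h_2,q\rangle=O\big((\mathsf r+\mathsf h)\mathsf d\big).
\]
Since $\|(\nabla_\eta u)\ba\|_2\lesssim\mathsf r$, we obtain
\begin{equation}\label{acc1}
Q'+c\big(\|\pt u\|_2^2+\|\pt^2\theta\|_2^2\big)\lesssim(\mathsf h+\mathsf e+\mathsf r)\mathsf d .
\end{equation}

\textbf{Step 2: The steady estimate.} Apply Lemma \ref{lem:stokes} to $u-\bE\pt\theta$ and the mean-free part of $q$. The mean of $q$ is found by integrating the third equation over $\omega$, because $n\cdot N_\eta=J_\eta\ge c$. This gives
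\[
\mathsf d\lesssim\|\pt u\|_2+\|\pt^2\theta\|_2+\mathsf h+\mathsf e+\mathsf r+\|u\|_{H^1}.
\]
The quantity $\tilde Q=Q+\|u\|_2^2$ is comparable to $\|u\|_{H^1}^2$, and $\mathsf r^2\lesssim\|\ba\|_{H^1}^2\|u\|_{H^1}\mathsf d$. So \eqref{acc1} and Young's inequality yield
\[
\tilde Q'+c\,\mathsf d^2\lesssim\mathsf h^2+\mathsf e^2+(1+\|\ba\|_{H^1}^4)\tilde Q .
\]
Let $\mathsf D=[U(t_0)]^2+\int_{I'}\mathsf h^2$. By Gr\"onwall's lemma,
\begin{equation}\label{acc2}
\tilde Q(t)+\int_{t_0}^t\mathsf d^2\lesssim\mathsf D+\int_{t_0}^t\mathsf e^2 .
\end{equation}

\textbf{Step 3: The shell.} On $\omega$ we have $H^{1/2}\cdot H^1\subset H^{1/4}$, so $\|n\cdot(\tau_\eta\circ\varphi)N_\eta\|_{H^{1/4}}\lesssim\mathsf d$. For the modes $|k|>R$ we use \eqref{shellmax}. For the modes $|k|\le R$ we use the trace bound $\|\pt\theta\|_2\lesssim\|u\|_{H^1}$ and its time integral. This gives
\[
\int_{t_0}^t\mathsf e^2\le CR^{-1/2}\int_{t_0}^t\mathsf d^2+C_R\Big(\mathsf D+\int_{t_0}^t\tilde Q\Big).
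\]
Insert this into \eqref{acc2}, fix $R$ large and apply Gr\"onwall's lemma again. We get $\sup\tilde Q+\int(\mathsf d^2+\mathsf e^2)\lesssim\mathsf D$. One more use of \eqref{shellmax} proves \eqref{maxreg}.

\textbf{Step 4: Existence.} Let $\XX_0\subset\XX$ be defined by $[U(t_0)]=0$, and $\YY_0\subset\YY$ by $h_2(t_0)=0$. By \eqref{lip} and \eqref{maxreg}, the operators $\mathcal L_{\kappa\eta}:\XX_0\to\YY_0$, $0\le\kappa\le1$, depend continuously on $\kappa$ and are uniformly bounded below. By the method of continuity they are all onto, provided $\mathcal L_0$ has dense range.

So consider $\eta=0$ and data which are smooth in time and vanish near $t_0$. We may assume $h_2=0$. Indeed, we can subtract $(\tilde u,0,\int_{t_0}^tc)$, where $c=|\partial\Omega|^{-1}\int_\Omega h_2$ and $\tilde u(t)\in H^2$ solves the steady Stokes problem with divergence $h_2$ and boundary value $cn$.

Now use Galerkin's method for pairs $(u,b)\in H^1(\Omega)\times H^2(\omega)$ with $\Div u=0$ and $u\circ\varphi=bn$, putting $\theta=\int_{t_0}^tb$; compare \cite[Section 3.2]{BMSS}. The coefficients do not depend on time, so all time derivatives obey the energy estimate. We obtain a weak solution $(u,\theta)$ which is smooth in time with values in $H^1\times H^2$. Steady Stokes regularity in the smooth domain $\Omega$ gives $u\in H^2$ and $q\in H^1$. The shell equation holds against all $b$ with $\int_\omega J_0b=0$. It therefore holds exactly once a function of time is added to $q$, and then $\theta\in H^4$. Thus $U\in\XX_0$, and the range is dense.

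For nonzero initial values, let $\theta^0$ solve the homogeneous shell equation with data $(\theta_0,\theta_1)$. Let $u^0=\bE\pt\theta^0+e^{(t-t_0)\Delta}(u_0-\bE\theta_1)$, with the Dirichlet heat semigroup. Then $U^0=(u^0,0,\theta^0)\in\XX$ and $(h_1,0,h_3)-\mathcal L_\eta U^0\in\YY_0$, which reduces the problem to the previous case.
\end{proof}

\section{Local strong solutions and weak-strong uniqueness}\label{sec:ws}

From now on the data are regular. Given one or two weak solutions, let $\K$ be the closed convex hull of $0$ and all values of their displacements. It is compact in $B^2_{2,1}$ by Theorem \ref{thm:shell}. Since $\|w\|_{H^{1/2}}^4\le\|w\|_2^2\|w\|_{H^1}^2$, these displacements are admissible geometries.

For $u=v\circ\Psi_\eta$ we have $\pt u=(\pt v)\circ\Psi_\eta+(\nabla_\eta u)\ba$, where $\ba\in L^\infty_tH^{1/2}\subset L^\infty_tL^3$. Hence $(v,\eta)$ is strong exactly when, for some $q$, the triple $U=(u,q,\eta)$ lies in $\XX$ and solves
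\begin{equation}\label{aux}
\mathcal L_\eta U=\big(f\circ\Psi_\eta-(\nabla_\eta u)u,\ 0,\ g\big).
\end{equation}

\begin{proposition}\label{prop:loc}
For every weak solution with regular data there is $T_*\in(0,T]$ such that the solution is strong on $(0,t)$ for all $t<T_*$. With $d=\|v\|_{H^2}+\|\pt v\|_2+\|\nabla\pi\|_2$ we have, uniformly in $t<T_*$,
\begin{equation}\label{acc}
\|v(t)\|_{H^1}^2+\int_0^td^2\lesssim\|U\|_{\XX(0,t)}^2\lesssim1+\int_0^t\|v\cdot\nabla v\|_2^2 .
\end{equation}
If $\int_0^{T_*}\|v\cdot\nabla v\|_2^2<\infty$, then $T_*=T$ and the solution is strong on $I$.
\end{proposition}

\begin{proof}
Keep $\eta$ fixed and regard \eqref{aux} as an equation for an unknown $U=(u,q,\theta)$, with initial values $(v_0\circ\Psi_{\eta_0},\eta_0,\eta_*)$. We have
\begin{equation}\label{bil}
\|(\nabla_\eta u)u'\|_{L^2(I'\times\Omega)}\lesssim|I'|^{1/4}\|\nabla u\|_{L^4_tL^3}\|u'\|_{L^\infty_tL^6}\lesssim|I'|^{1/4}\|U\|_\XX\|U'\|_\XX .
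\end{equation}
So Theorem \ref{thm:lin} and the contraction principle give a local solution, from any initial time and any compatible initial values. Let $T_*$ be the supremum of all $t\le T$ for which a solution exists in $\XX(0,t)$.

We claim that any such solution coincides with the weak one. Put $\tilde v=u\circ\Psi_\eta^{-1}$, $b=\pt\theta$ and $e=v-\tilde v$. By Lemma \ref{lem:test}, $(b,\tilde v)$ may be inserted into \eqref{weak}. The boundary moves with the solenoidal field $v$, so the transport theorem gives
\[
\tfrac12\big[\|\tilde v\|_2^2+\|b\|_2^2\big]_0^t=\int_0^t\Big(\int_{\Omega_\eta}\tilde v\cdot(\pt\tilde v+v\cdot\nabla\tilde v)+\int_\omega b\,\pt b\Big).
\]
By Fourier expansion,
\[
\Big[\tfrac12\|\Delta\theta\|_2^2-\int_\omega\Delta\eta\Delta\theta\Big]_0^t=\int_0^t\!\!\int_\omega\big((b-w)\Delta^2\theta-\Delta\eta\Delta b\big).
\]
Add these two identities to the energy inequality and subtract \eqref{weak}. With
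\[
\mathcal H=\tfrac12\big(\|e\|_2^2+\|w-b\|_2^2+\|\Delta(\eta-\theta)\|_2^2\big)
\]
we find
\begin{align*}
\mathcal H(t)&+\int_0^t\Big(\int_{\Omega_\eta}\St(\nabla v):\nabla e+\int_\omega\nabla w\cdot\nabla(w-b)\Big)\\
&\le\int_0^t\Big(\int_{\Omega_\eta}(f-\pt\tilde v-v\cdot\nabla\tilde v)\cdot e+\int_\omega(g-\pt b-\Delta^2\theta)(w-b)\Big).
\end{align*}
Next multiply the equations for $(\tilde v,\theta)$ by $(e,w-b)$. The boundary stresses cancel, since $e\circ\varphi_\eta=(w-b)n$. Combining the results,
\[
\mathcal H(t)+\int_0^t\!\!\int_{\Omega_\eta}\St(\nabla e):\nabla e\le-\int_0^t\!\!\int_{\Omega_\eta}(e\cdot\nabla\tilde v)\cdot e\lesssim\int_0^t\|\nabla\tilde v\|_3\|e\|_2\|e\|_{H^1}.
\]
The inequalities of Korn, Young and Gr\"onwall give $\mathcal H=0$. Hence $v=\tilde v$ and $w=b$, and so $\eta=\theta$.

Thus the weak solution is strong before $T_*$, and \eqref{acc} follows from \eqref{maxreg}. If the right-hand side of \eqref{acc} stays bounded, then $U\in\XX(0,T_*)$. If $T_*$ were less than $T$, we could continue $U$ from $T_*$, contrary to its definition.
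\end{proof}

\begin{theorem}\label{thm:ws}
Let the data be regular and $f\in L^2(I;H^1_{\rm loc}(\R^3))$. If $(v,\eta)$ is a strong solution on $I$, then every weak solution $(v',\eta')$ with the same data equals $(v,\eta)$.
\end{theorem}

\begin{proof}
Let $T_*$ and $U'$ be given by Proposition \ref{prop:loc} for $(v',\eta')$. Suppose that the solutions agree up to some $t_0\in[0,T_*)$, as they do for $t_0=0$. On $I'=(t_0,t_0+\delta)$ we have
\[
\mathcal L_\eta(U-U')=(\mathcal L_{\eta'}-\mathcal L_\eta)U'+\big(f\circ\Psi_\eta-f\circ\Psi_{\eta'}-(\nabla_\eta u)u+(\nabla_{\eta'}u')u',\ 0,\ 0\big).
\]
Since $\K$ is convex, the segment from $\Psi_\eta$ to $\Psi_{\eta'}$ consists of diffeomorphisms with Jacobian bounded below. Hence $\|f\circ\Psi_\eta-f\circ\Psi_{\eta'}\|_{L^2(I'\times\Omega)}\lesssim|\eta-\eta'|_*$. By \eqref{lip}, \eqref{maxreg} and \eqref{bil},
\[
\|U-U'\|_{\XX(I')}\le C\big(|\eta-\eta'|_*+\delta^{1/4}\|U-U'\|_{\XX(I')}\big),
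\]
with $C$ independent of small $\delta$. Moreover $\|\eta-\eta'\|_{H^1}\le\delta\|U-U'\|_{\XX(I')}$ on $I'$. So \eqref{wiener} gives $|\eta-\eta'|_*\lesssim\delta^{1/4}\|U-U'\|_{\XX(I')}$, and $U=U'$ on $I'$ for small $\delta$.

By continuity the solutions agree on $[0,T_*)$. Then $v'\cdot\nabla v'$ is square integrable up to $T_*$, so $T_*=T$.
\end{proof}

\section{The borderline case}\label{sec:end}

\subsection{A Liouville theorem}
Let $\HH$ be $\R^3$ or $\R^3_+$, and $Q_\rho=(-\rho^2,0)\times(B_\rho\cap\HH)$. We consider the unforced Navier--Stokes equations with $u=0$ on $\partial\HH$. Call a solution $(u,p)$ in $Q_1$ \emph{suitable} if it satisfies the local energy inequality up to $\partial\HH$ and
\begin{equation}\label{suit}
u\in L^\infty_tL^2\cap L^2_tH^1,\qquad p\in L^{3/2}(Q_1),\qquad \pt u,\ \nabla^2u,\ \nabla p\in L^{3/2}_tL^{9/8}.
\end{equation}
We use two known facts.
\begin{enumerate}
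\item[(F1)] A suitable solution in $Q_1$ with $u\in L^\infty_tL^3$ is bounded in some $Q_\rho$. See \cite[Theorem 1.4]{ESS} for $\R^3$ and \cite{Ser} for $\R^3_+$.
\item[(F2)] Let $(u_k,p_k)$ be suitable and bounded in the spaces \eqref{suit}. Then a subsequence converges in $Q_{1/2}$ to a suitable solution, strongly in $L^3$ for $u_k$ and weakly in $L^{3/2}$ for $p_k$. If the limit velocity is bounded in some $Q_\rho$, then $\limsup_k\|u_k\|_{L^\infty(Q_{\rho'})}<\infty$ along the subsequence, for some $\rho'>0$. This is the persistence of singularities of \cite{RS}; see \cite[Lemma 2.2, Proposition 2.3]{AB1} for $\R^3$ and \cite[Appendix A, Proposition A.5]{AB2} for $\R^3_+$.
\end{enumerate}

In $\R^3$ the next lemma is essentially known. Its proof by zooming out is taken from Albritton and Barker \cite{AB1}, who also suggest a half-space version. The splitting of $u$ is as in \cite{BS}.

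\begin{lemma}\label{lem:liou}
Let $(u,p)$ solve the Navier--Stokes equations in $(-\infty,0)\times\HH$, with $u=0$ on $\partial\HH$. Suppose that $\|u\|_{L^\infty(-\infty,0;L^3(\HH))}\le C_*$ and that $\pt u,\nabla^2u,\nabla p\in L^{3/2}(-A,0;L^2(\HH))$ for all $A>0$. Then $u=0$.
\end{lemma}

\begin{proof}
We first bound the norms \eqref{suit} in terms of $C_*$ alone. The function $u$ is weakly continuous with values in the solenoidal subspace of $L^3(\HH)$. Let $V$ be the Stokes flow with $V(-2)=u(-2)$. With $t'=t+2$, the estimates for the Stokes semigroup \cite{BM} give
\[
\|V\|_3+t'^{1/4}\|V\|_6+t'^{1/2}\|\nabla V\|_3+t'\big(\|\pt V\|_3+\|\nabla^2V\|_3\big)\le CC_* .
\]
Since $\|u\|_4\le C\|u\|_3^{5/6}\|\nabla^2u\|_2^{1/6}$, we have $u\otimes u\in L^2((-2,0)\times\HH)$. Let $W$ be the finite-energy solution of the Stokes system with force $-\Div(u\otimes u)$ and $W(-2)=0$. Testing with solutions of the backward Stokes system with smooth compactly supported forces shows that $u=V+W$. As $\int(u\cdot\nabla W)\cdot W=0$,
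\[
\tfrac12\|W(t)\|_2^2+\int_{-2}^t\|\nabla W\|_2^2=\int_{-2}^t\!\int_\HH(u\cdot\nabla W)\cdot V\le C_*\int_{-2}^t\|V\|_6\|\nabla W\|_2 .
\]
So the energy norm of $W$ is bounded in terms of $C_*$. The same then holds for $u\cdot\nabla W$ in $L^{3/2}_tL^{6/5}$ and for $u\cdot\nabla V$ in $L^{3/2}_tL^{3/2}$. Maximal $L^p_tL^q_x$ regularity for the Stokes system in $\HH$ \cite{GS} bounds $\pt W$ and $\nabla^2W$ in the sum of these two spaces. The equation then bounds $\nabla p$ in $L^{3/2}_tL^{6/5}(Q_1)$. Normalise $p$ to have mean zero on $B_1\cap\HH$. Now all norms in \eqref{suit} are bounded in terms of $C_*$. The local energy equality holds by the assumed regularity.

The hypotheses are invariant under scaling, so the same bounds hold for $u_k(t,x)=ku(k^2t,kx)$. The limit given by (F2) lies in $L^\infty_tL^3$, and by (F1) it is bounded near the origin. Hence $k\|u\|_{L^\infty(Q_{k\rho'})}=\|u_k\|_{L^\infty(Q_{\rho'})}$ stays bounded along a subsequence. This forces $u=0$.
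\end{proof}

\subsection{An improved interpolation inequality}
Let $T_*$ and $d$ be as in Proposition \ref{prop:loc}, and set
\[
d^*(t)=\sup_{0<h\le t}\Big(\frac1h\int_{t-h}^td^{3/2}\Big)^{2/3}.
\]
Lebesgue's theorem and the maximal theorem in $L^{4/3}$ give
\begin{equation}\label{maximal}
d\le d^*<\infty\ \text{ a.e.},\qquad \|d^*\|_{L^2(0,t)}\le C\|d\|_{L^2(0,t)}\quad(t<T_*).
\end{equation}
If $v\in L^\infty_tL^3$, interpolation gives $\|v\|_\infty^{3/2}\lesssim d$. The next result makes the constant small, at the price of replacing $d$ by $d^*$. Deducing a bound from a Liouville theorem by rescaling is a classical device; see for example \cite{PQS,KNSS}.

\begin{proposition}\label{prop:small}
Suppose that $v\in L^\infty(I;L^3(\Omega_\eta))$. For every $\eps>0$ there is $C_\eps$ such that
\[
\|v(t)\|_\infty^{3/2}\le\eps\,d^*(t)+C_\eps\qquad\text{for a.e. }t\in(T_*/2,T_*).
\]
\end{proposition}

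\begin{proof}
Otherwise there are $\eps>0$, times $t_k\in(T_*/2,T_*)$ and points $x_k\in\Omega_{\eta(t_k)}$ with
\[
d(t_k)\le d^*(t_k)<\infty,\qquad |v(t_k,x_k)|^{3/2}>\eps\,d^*(t_k)+k .
\]
Since $\|v\|_{C^{0,1/2}}\lesssim d$, we have $\rho_k:=d^*(t_k)^{-2/3}\to0$. On $D_k(t)=\rho_k^{-1}(\Omega_{\eta(t_k+\rho_k^2t)}-x_k)$ define
\[
(u_k,p_k,f_k)(t,x)=(\rho_kv,\ \rho_k^2\pi,\ \rho_k^3f)(t_k+\rho_k^2t,\ x_k+\rho_kx).
\]
These functions solve the Navier--Stokes equations, $u_k$ is bounded in $L^\infty_tL^3$, and $f_k\to0$ in $L^2_tL^2$. Put $d_k(t)=\rho_k^{3/2}d(t_k+\rho_k^2t)$. For each $A>0$ and large $k$,
\begin{equation}\label{resc}
\|\pt u_k\|_2+\|\nabla^2u_k\|_2+\|\nabla p_k\|_2+[u_k]_{C^{0,1/2}}\lesssim d_k,\qquad \int_{-A}^0d_k^{3/2}\le A .
\end{equation}
Moreover $d_k(0)\le1$ and $|u_k(0,0)|\ge\eps^{2/3}$.

\textbf{Step 1: The limit domain.} For $\zeta=\eta(t)-\eta(t')$ we have $\|\zeta\|_2\lesssim|t-t'|$ and $\|\zeta\|_\infty\lesssim\|\zeta\|_2^{1/2}\|\zeta\|_{C^1}^{1/2}$. By Theorem \ref{thm:shell}, $\eta$ is uniformly continuous with values in $C^1$. Therefore
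\[
\|\eta(t)-\eta(t')\|_\infty=o(|t-t'|^{1/2})
\]
uniformly. So the Hausdorff distance between $\partial D_k(t)$ and $\partial D_k(0)$ tends to zero, uniformly for $t\in[-A,0]$. Also, the normals of the surfaces $\partial\Omega_{\eta(t)}$ have a common modulus of continuity.

It follows that along a subsequence $D_k(t)$ converges, locally in space and uniformly for $t\in[-A,0]$, to a fixed set $\HH$ with $0\in\overline\HH$. This set is $\R^3$ if $\dist(0,\partial D_k(0))\to\infty$, and a half-space otherwise.

\textbf{Step 2: The limit solution.} Let $B\Subset\HH$ be a ball. By \eqref{resc}, $u_k$ is bounded in $L^{3/2}_tH^2(B)\cap W^{1,3/2}_tL^2(B)$ on $(-A,0)$. By the Aubin--Lions lemma and the $L^\infty_tL^3$ bound, a diagonal subsequence converges in each $L^2((-A,0)\times B)$, and almost everywhere, to a limit $u$. In addition $u_k(0)\rightharpoonup u(0)$ in $L^2(B)$. The limit solves the unforced equations, and by lower semicontinuity it has the bounds required in Lemma \ref{lem:liou}.

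The H\"older seminorms of $u_k(0)$ are bounded. Hence the component of $u_k(0,\cdot)$ in the direction of $u_k(0,0)$ is at least $\frac12\eps^{2/3}$ on $D_k(0)\cap B_\delta$, for a fixed $\delta>0$. It follows that $u(0)\ne0$.

\textbf{Step 3: The boundary condition.} Let $\HH$ be a half-space. Since $w\in L^4(I\times\omega)$, scaling gives
\[
\int_{-A}^0\int_{\partial D_k(t)}|u_k|^4\lesssim\int_{t_k-A\rho_k^2}^{t_k}\int_\omega|w|^4\longrightarrow0 .
\]
Let $x\in\HH$ and $\delta=2\dist(x,\partial\HH)$. For large $k$, the set $\partial D_k(t)\cap B_\delta(x)$ has area $\gtrsim\delta^2$. Averaging over it and using \eqref{resc},
\[
|u_k(t,x)|\lesssim\delta^{1/2}d_k(t)+\delta^{-1/2}\|u_k(t)\|_{L^4(\partial D_k(t))}.
\]
By Fatou's lemma, $\int_{-A}^0|u(t,x)|\,dt\lesssim A\dist(x,\partial\HH)^{1/2}$ for a.e.\ $x$. So $u$ has zero trace on $\partial\HH$.

After a rigid motion, Lemma \ref{lem:liou} gives $u=0$. As $u$ is continuous in time with values in $L^2_{\rm loc}$, this contradicts $u(0)\neq0$.
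\end{proof}

\section{The main result}\label{sec:main}

The following statement contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let the data satisfy \eqref{data0} and \eqref{data1}, and let $(v,\eta)$ be a weak solution of \eqref{sys} on $I=(0,T)$.
\begin{enumerate}
\item[\rm(a)] We have $\eta\in C(\overline I;B^2_{2,1})\subset C(\overline I;C^1(\omega))$, and the solution is strong on an initial time interval.
\item[\rm(b)] If $v\in L^r(I;L^s(\Omega_\eta))$ with $\frac2r+\frac3s\le1$ and $3\le s\le\infty$, then the solution is strong on $I$.
\item[\rm(c)] If the solution is strong on $I$ and $f\in L^2(I;W^{1,2}_{\rm loc}(\R^3))$, then it is the only weak solution with these data.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm:shell} and Proposition \ref{prop:loc}, and part (c) is Theorem \ref{thm:ws}. For (b), Proposition \ref{prop:loc} shows that it suffices to bound $\int_0^t\|v\cdot\nabla v\|_2^2$ uniformly in $t<T_*$.

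Let $s>3$ and $r_0=2/(1-3/s)\le r$. The usual interpolation gives
\[
\|v\cdot\nabla v\|_2^2\lesssim\|v\|_s^2\,\|v\|_{H^1}^{2-6/s}d^{6/s}\le\eps d^2+C_\eps\|v\|_s^{r_0}\|v\|_{H^1}^2 .
\]
Insert this into \eqref{acc} with $\eps$ small. Gr\"onwall's lemma bounds $\sup\|v\|_{H^1}$ and $\int d^2$, and hence the convective term.

Let $s=3$. We have $\|v\|_4\le\|v\|_3^{3/4}\|v\|_\infty^{1/4}$ and $\|\nabla v\|_4\lesssim\|v\|_3^{1/6}\|v\|_{H^2}^{5/6}$. By Proposition \ref{prop:small}, almost everywhere in $(T_*/2,T_*)$,
\[
\|v\cdot\nabla v\|_2\lesssim(\eps d^*+C_\eps)^{1/6}d^{5/6}.
\]
The integral of $\|v\cdot\nabla v\|_2^2$ over $(0,T_*/2)$ is finite. Put $\mathcal D(t)=\|d\|_{L^2(0,t)}$, which is finite for $t<T_*$. Then \eqref{acc}, H\"older's inequality and \eqref{maximal} give
\[
\mathcal D(t)^2\lesssim1+\int_0^t\|v\cdot\nabla v\|_2^2\lesssim1+\eps^{1/3}\mathcal D(t)^2+C_\eps^{1/3}\mathcal D(t)^{5/3},
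\]
with implicit constants independent of $\eps$ and $t$. For small $\eps$ this bounds $\mathcal D(t)$, and then the convective term, uniformly in $t<T_*$.
\end{proof}

\end{document}
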